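\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\F}{\mathcal{F}}

\title{Restricted intersections through nested traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Liu and Xu proved that an $L$-intersecting Sperner family $\F\subseteq 2^{[n]}$ with $0\in L$ and $|L|=s$ has at most $\binom ns$ members when $n\ge 3s^2$. We give a short proof of their theorem, including the case of equality, under the weaker assumption $n\ge s^2+s$. It replaces their induction by one dimension count that covers small and large members together. A variant of the count works for $n\ge s^{1+o(1)}$.
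\end{abstract}

\section{Introduction}

\subsection{Restricted intersections}
A family of sets is \emph{Sperner} if none of its members contains another. By Sperner's theorem~\cite{Sperner}, such a family in $2^{[n]}$ is never larger than a middle layer. Much smaller bounds hold when the members can meet in only a few sizes. Call a family \emph{$L$-intersecting} if any two distinct members $A,B$ satisfy $|A\cap B|\in L$. Throughout, $L$ is a set of $s\ge1$ non-negative integers. For uniform families the basic bound is the following.

\begin{theorem}[Ray-Chaudhuri--Wilson~\cite{RCW}]
If $k\le n$ and $\max L<k$, then an $L$-intersecting family in $\binom{[n]}k$ has at most $\binom ns$ members.
\end{theorem}

Without uniformity the correct bound is $\sum_{i=0}^s\binom ni$, as shown by Frankl and Wilson~\cite{FW}. Snevily predicted that the lower-order terms disappear once all members are larger than all permitted intersections.

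\begin{conj}[Snevily~\cite{Snevily95}]\label{conj:snevily}
Let $K$ be a set of integers in $[n]$ with $\max L<\min K$. An $L$-intersecting family in $2^{[n]}$ whose members have sizes in $K$ has at most $\binom ns$ members.
\end{conj}

Snevily~\cite{Snevily95} settled the case $L=\{0,1,\ldots,s-1\}$. Every family in his conjecture is Sperner, and Gao, Liu and Xu suggested that this property is all that matters.

\begin{conj}[Gao--Liu--Xu~\cite{GLX}]\label{conj:GLX}
For $n\ge 2s-1$, an $L$-intersecting Sperner family in $2^{[n]}$ has at most $\binom ns$ members.
\end{conj}

Their main result on this problem~\cite[Theorem~1.4]{GLX} is the next theorem with $3s^2$ in place of $s^2+s$. Our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
Every $L$-intersecting Sperner family $\F\subseteq2^{[n]}$ satisfies $|\F|\le\sum_{i=0}^s\binom{n-1}i$. If moreover $0\in L$ and $n\ge s^2+s$, then
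\[
|\F|\le\binom ns,
\]
and equality holds exactly when $L=\{0,1,\ldots,s-1\}$ and $\F=\binom{[n]}s$.
\end{theorem}

The case $0\notin L$ of Conjecture~\ref{conj:snevily} is handled in~\cite{GLX} by a short covering argument. We include it, with explicit constants, so that the application to Snevily's conjecture is also self-contained.

\begin{theorem}[Gao--Liu--Xu~\cite{GLX}]\label{thm:positive}
Let $\ell=\min L\ge1$, and let $\F\subseteq2^{[n]}$ be an $L$-intersecting Sperner family with at least two members, each of size at most $M$. If some $\ell$-set lies in every member, then $|\F|\le\sum_{i=0}^s\binom{n-2}i$. Otherwise $|\F|\le M\binom M\ell\sum_{i=0}^{s-1}\binom{n-1}i$.
\end{theorem}

\begin{cor}[Gao--Liu--Xu~\cite{GLX}]\label{cor:snevily}
For fixed $K$ and $L$, Conjecture~\ref{conj:snevily} holds for all sufficiently large $n$.
\end{cor}

Liu, Yu, Feng and Wu~\cite{LYFW} later gave an explicit range of $n$ for this corollary, treating the case $0\in L$ by the same induction as~\cite{GLX}. We do not prove either conjecture in full. However, when $0\in L$, a variant of our argument comes within a factor $s^{o(1)}$ of the range in Conjecture~\ref{conj:GLX}.

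\begin{theorem}\label{thm:near}
For every $\varepsilon>0$ there is $s_0$ such that, for $s\ge s_0$, Theorem~\ref{thm:main} remains true with $n\ge s^{1+\varepsilon}$ in place of $n\ge s^2+s$.
\end{theorem}

\subsection{Our method}
Suppose that $0\in L$ and $\max L\ge s$. The proof in~\cite{GLX} bounds the members of size at most $s$ by induction on $s$. It bounds the larger members by averaging the linear algebra bound over the points of the ground set. It then adds the two bounds and estimates the result.

We observe that the two kinds of members fit into the \emph{same} space of polynomials. Among the sets through a fixed point, the intersection size $0$ does not occur. For a set of size at most $s$, the intersection size $\max L$ does not occur. Either way only $s-1$ sizes remain, and the dimension argument does not require these to be the same for every set. Averaging over the point then bounds the whole family at once:
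\begin{equation}\label{eq:key}
(s+1)|\F|\le\sum_{j=1}^{s}j\binom nj .
\end{equation}
No induction or separate count of small members is needed, and the final estimate is a telescoping sum.

Several ingredients come from earlier work. The polynomials are those of Babai~\cite{Babai} and Alon, Babai and Suzuki~\cite{ABS}. Saving a variable by singling out one point goes back to Snevily~\cite{Snevily94,Snevily03}; see also Heged\"us~\cite{Hegedus}. Lemma~\ref{lem:list} adapts the form of this device used in~\cite{GLX}, allowing the permitted sizes to vary from set to set and several points to be singled out. The averaging over points and the separation of the case $L=\{0,1,\ldots,s-1\}$ also appear in~\cite{GLX}. For that case we use Lubell's permutation argument~\cite{Lubell}.

\medskip
\noindent\textbf{Organization.} The entire proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:pre} and~\ref{sec:main}, and it quotes no outside result. Section~\ref{sec:positive} proves Theorem~\ref{thm:positive} and Corollary~\ref{cor:snevily}, and Section~\ref{sec:near} proves Theorem~\ref{thm:near}. The stability theorems of~\cite{GLX} concern different problems and are not treated here.

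\medskip
\noindent\textbf{Notations.} We write $[n]=\{1,\ldots,n\}$ for $n\ge1$, and $\binom{[n]}k$ for the family of its $k$-subsets. The \emph{trace} of $A$ on $T$ is $A\cap T$. An empty product equals $1$.

\section{Preliminaries}\label{sec:pre}

\subsection{A useful tool}
All the linear algebra is in the following lemma.

\begin{lemma}\label{lem:list}
Let $T\subseteq[n]$, and let $A_1,\ldots,A_m$ be distinct members of a Sperner family in $2^{[n]}$ with $A_1\cap T\supseteq\cdots\supseteq A_m\cap T$. If each of the sets $L_i=\{|A_i\cap A_j|:j<i\}$ has at most $d$ elements, then
\[
m\le\sum_{r=0}^{d}\binom{n-|T|}{r}.
\]
\end{lemma}

\begin{proof}
Define real functions on the subsets $X$ of $[n]\setminus T$ by
\[
f_i(X)=\prod_{\ell\in L_i}\bigl(|A_i\cap(X\cup T)|-\ell\bigr).
\]
For $j\le i$ we have $A_i\cap T\subseteq A_j$, so $f_i(A_j\setminus T)=\prod_{\ell\in L_i}(|A_i\cap A_j|-\ell)$. This is zero for $j<i$. It is nonzero for $j=i$, because the Sperner property makes every element of $L_i$ smaller than $|A_i|$. The matrix of these values is thus triangular with nonzero diagonal, and $f_1,\ldots,f_m$ are linearly independent. Each $f_i$ is a polynomial of degree at most $d$ in the $n-|T|$ indicator variables of $X$. As these take only the values $0$ and $1$, each $f_i$ lies in the span of the products of at most $d$ distinct variables.
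\end{proof}

Theorem~\ref{thm:main} needs only the case $T=\{x\}$, where the condition on traces says that the sets containing $x$ are listed first.

\subsection{Warm up: the case $L=\{0,1,\ldots,s-1\}$}

\begin{prop}\label{prop:interval}
Let $n\ge2s$, and let $\F\subseteq2^{[n]}$ be a Sperner family in which distinct members share fewer than $s$ points. Then $|\F|\le\binom ns$, with equality exactly when $\F=\binom{[n]}s$.
\end{prop}

\begin{proof}
Order $[n]$ uniformly at random. For $A\in\F$, consider the event that the first $r=\min\{|A|,s\}$ points lie in $A$. If this happened for two members, then one would contain the other or they would share $s$ points. So the events are disjoint. The event for $A$ has probability $\binom{|A|}r/\binom nr\ge1/\binom ns$, with equality only if $|A|=s$. The proposition follows.
\end{proof}

\section{Sperner families with restricted intersections}

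\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
For the first bound, list $\F$ with the members containing $1$ first, and apply Lemma~\ref{lem:list} with $T=\{1\}$ and $d=s$.

Now let $0\in L$ and $n\ge s^2+s$. Proposition~\ref{prop:interval} covers $L=\{0,1,\ldots,s-1\}$, so assume that $\max L\ge s$. We must show that $|\F|<\binom ns$.

For each $x\in[n]$, list the members containing $x$, followed by the remaining members of size at most $s$. A set in the first group never meets an earlier set in $0$ points. A set $A$ in the second group never meets an earlier set in $\max L$ points, since its intersections with other members have size less than $|A|\le s$. Hence Lemma~\ref{lem:list} applies with $T=\{x\}$ and $d=s-1$.

Every member appears in at least $s+1$ of these $n$ lists: it appears in $|A|$ of them if its size $|A|$ exceeds $s$, and in all of them otherwise. Therefore
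\[
(s+1)|\F|\le n\sum_{i=0}^{s-1}\binom{n-1}i=\sum_{j=1}^{s}j\binom nj,
\]
which is~\eqref{eq:key}. For $0\le j<s$ we have $n-j\ge(j+1)^2$, and so $\binom n{j+1}\ge(j+1)\binom nj$. It follows that
\[
(s+1)|\F|\le s\binom ns+\sum_{j=0}^{s-1}\left(\binom n{j+1}-\binom nj\right)=(s+1)\binom ns-1.
\]
This completes the proof.\qed

\subsection{Proofs of Theorem~\ref{thm:positive} and Corollary~\ref{cor:snevily}}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that some $\ell$-set lies in every member, and let $x$ be one of its points. Take any $y\ne x$, list the members containing $y$ first, and apply Lemma~\ref{lem:list} with $T=\{x,y\}$ and $d=s$.

Otherwise we follow~\cite{GLX}. Fix $A\in\F$, and for each $\ell$-set $Y\subseteq A$ fix a member $E_Y$ that does not contain $Y$. Every $F\in\F$ contains some such $Y$. Since $|F\cap E_Y|\ge\ell>|Y\cap E_Y|$, it also contains a point $z\in E_Y\setminus Y$. There are at most $M\binom M\ell$ choices for $Y\cup\{z\}$. The members containing a given one are $(L\setminus\{\ell\})$-intersecting, so Lemma~\ref{lem:list} with $T=\{1\}$ and $d=s-1$ bounds their number by $\sum_{i=0}^{s-1}\binom{n-1}i$.
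\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:snevily}]
The family is Sperner because $K\cap L=\emptyset$. If $0\in L$, use Theorem~\ref{thm:main}. If not, we may assume that there are at least two members and use Theorem~\ref{thm:positive} with $M=\max K$. Its two bounds are $\binom ns-\binom{n-1}{s-1}+O_s(n^{s-2})$ and $O_{M,s}(n^{s-1})$, and both are less than $\binom ns$ for large $n$.
\end{proof}

\section{A nearly linear threshold}\label{sec:near}
To prove Theorem~\ref{thm:near}, we replace the point $x$ of Section~\ref{sec:main} by a short random sequence of points.

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Fix an integer $t>1/\varepsilon$. Let $s$ be large in terms of $\varepsilon$ and $t$, and let $n\ge s^{1+\varepsilon}$. By Proposition~\ref{prop:interval}, it suffices to show that $|\F|<\binom ns$ when $0\in L$ and $\max L\ge s$.

Choose a uniformly random sequence $x_1,\ldots,x_t$ of distinct points, and put $T=\{x_1,\ldots,x_t\}$. For $j=t,t-1,\ldots,1$ in turn, list the members whose trace on $T$ is $\{x_1,\ldots,x_j\}$. Then append the members of size at most $s$ that are disjoint from $T$. The traces are nested, and all sets before the appended ones contain $x_1$. As in Section~\ref{sec:main}, Lemma~\ref{lem:list} applies with $d=s-1$, so the length of the list is at most
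\[
D=\sum_{i=0}^{s-1}\binom{n-t}i .
\]
By taking expectations, it is enough to show that each member is listed with probability greater than $D/\binom ns$.

Put $q=2s/n\le2s^{-\varepsilon}$. For large $s$ we have $q<1/2$ and
\begin{equation}\label{eq:ratio}
\binom{n-t}{i-1}\le q\binom{n-t}i\quad(1\le i\le s),
\qquad\text{so that}\qquad D\le2q\binom{n-t}s .
\end{equation}
A fixed $k$-set has trace $\{x_1,\ldots,x_j\}$ with probability $\binom{n-t}{k-j}/\binom nk$. Let $p_k$ be the sum of these probabilities over $1\le j\le t$. Consider a member of size $k$.

\smallskip
\noindent\emph{Case 1: $k\le s$.} The member is listed whenever it is disjoint from $T$. This has probability at least $\binom{n-t}s/\binom ns$, which exceeds $D/\binom ns$ by~\eqref{eq:ratio}.

\smallskip
\noindent\emph{Case 2: $k>n/(2t)$.} The member is listed whenever it contains $T$. For large $s$, this has probability at least $((k-t)/n)^t\ge(4t)^{-t}>2q\ge D/\binom ns$.

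\smallskip
\noindent\emph{Case 3: $s<k\le n/(2t)$.} The member is listed with probability $p_k$. For $s\le h<k$ we have $n-h\ge2(t-1)(h+1)$, so the ratio of the $j$th terms of $p_{h+1}$ and $p_h$ is
\[
\frac{h+1}{h+1-j}\left(1-\frac{t-j}{n-h}\right)\ge\frac{h+1}h\left(1-\frac1{2(h+1)}\right)=1+\frac1{2h}.
\]
Hence $p_k\ge(1+\frac1{2s})p_s$. Applying the first inequality of~\eqref{eq:ratio} $t$ times to each term gives
\[
\binom nsp_s=D-\sum_{i=0}^{s-t-1}\binom{n-t}i\ge(1-q^t)D .
\]
Since $\varepsilon t>1$, we have $q^t\le2^ts^{-\varepsilon t}<1/(2s+1)$ for large $s$. Thus $(1+\frac1{2s})(1-q^t)>1$, and $p_k>D/\binom ns$ as required.
\end{proof}

\end{document}
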